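\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}

\title{Greedy Is an Average of Ladders:\\
A Short Proof of the Cube-Root Bound for Online Carpooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Prabhu, Singla and Sundaram proved that the Greedy algorithm for
weighted online carpooling has discrepancy $O(\min\{T^{1/3},n\})$ after $T$
requests on $n$ vertices. We give a self-contained proof in under a page,
with the bound $\min\{(12T)^{1/3},\,n-1\}$. It rests on one invariant: the
state at time $t$ is a convex combination of vectors that have squared norm
at most $2t$ and no gap larger than $2$ between consecutive sorted
coordinates. The same lemma also shortens their analysis of tree-like
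request sequences.
\end{abstract}

\section{Introduction}

In online carpooling \cite{FW,AANRSW}, the state is a vector $d_t\in\R^n$,
starting from $d_0=0$. Request $t$ is a pair of distinct vertices together
with a weight $w_t\in[0,1]$. The algorithm must at once add $w_t$ to one of
the two coordinates and subtract it from the other, aiming to keep
$\|d_t\|_\infty$ small. \emph{Greedy} raises the smaller coordinate. It names
the two vertices $u,v$ so that $d_{t-1}(u)\le d_{t-1}(v)$, breaking ties
arbitrarily, and sets
\[
  d_t=d_{t-1}+w_t(e_u-e_v),
\]
where $e_1,\dots,e_n$ is the standard basis.

\begin{theorem}\label{thm:main}
For every sequence of $T$ requests on $n$ vertices with weights in $[0,1]$,
Greedy satisfies
\[
  \max_{t\le T}\|d_t\|_\infty\le\min\{(12T)^{1/3},\,n-1\}.
\]
\end{theorem}

\paragraph{Previous results.}
Ajtai et al.\ \cite{AANRSW} proved the upper bound $O(\min\{T^{1/2},n\})$ for
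Greedy and the lower bound $\Omega(\min\{T^{1/3},n\})$ for every deterministic
algorithm. Coppersmith et al.\ \cite{CNPTW} studied the optimality of Greedy.
Bansal, Prabhu, Singla and Sundaram \cite[Theorem~1.1, Lemma~3.1]{BPSS} closed
the gap with the upper bound $\min\{4T^{1/3},n\}$.

Their proof tracks, for every $r$, the sum of the $r$ largest coordinates,
and establishes an inequality between three consecutive such sums. Supposing
that the discrepancy reaches $D$, it inducts backwards through the first times
at which these sums cross the thresholds $r(D-r+1)$. It then applies a
quadratic potential at one of those times. To our knowledge this is the only
approach in the literature. Lei \cite{Lei} uses a variant of it in proving an
$O((\log T)^{1/3})$ bound for a randomized algorithm against an oblivious
adversary.

\paragraph{What is new.}
Our contribution is the proof. It is a forward induction on one invariant,
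with no top-$r$ sums, thresholds or hitting times. As a by-product, the
constant $4$ drops to $12^{1/3}<2.29$.

The classical estimate $\|d_t\|_2^2\le2t$ would give the cube root at once if
the sorted coordinates of $d_t$ had bounded gaps, because a coordinate of size
$D$ would then force $\|d_t\|_2^2=\Omega(D^3)$. The gaps of $d_t$ can be large.
We show that $d_t$ is nevertheless an \emph{average} of vectors with bounded
gaps and squared norm at most $2t$. The key step is to replace the Greedy
update by an affine map, which can be applied to each term of an average
separately.

\paragraph{Credit.}
The quadratic potential is from \cite{AANRSW}. Kuszmaul and Narayanan
\cite{KN} used bounded gaps to force a cubic potential in an integer game in
which only coincident stones move. They transferred their bounds to a cup game
by a majorization argument. That moving two coordinates together is an average
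of the identity and a transposition is a classical observation from
majorization \cite{HLP}. We use no result of these works as a black box.

\section{Proof of Theorem~\ref{thm:main}}

Call $y\in\R^n$ a \emph{ladder} if its coordinates sum to $0$ and, in sorted
order, consecutive coordinates differ by at most $2$. Let
\[
  K_t=\operatorname{conv}\{\,y:\ y\text{ is a ladder and }\|y\|_2^2\le2t\,\}.
\]
These sets grow with $t$ and are invariant under permuting coordinates.

For $u\ne v$, the \emph{split} $S=S_{uv}$ replaces $(y_u,y_v)$ by
$(\mu+1,\mu-1)$, where $\mu=(y_u+y_v)/2$. It is the affine map
\[
  Sy=y+\Bigl(1+\frac{y_v-y_u}{2}\Bigr)(e_u-e_v).
\]
When $y_u\le y_v$, the coefficient of $e_u-e_v$ is at least $1$, and hence at
least $w_t$. So if Greedy raises $u$ and lowers $v$ at time $t$, then
\begin{equation}\label{eq:seg}
  d_t\text{ lies on the segment from }d_{t-1}\text{ to }Sd_{t-1}.
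\end{equation}

\begin{lemma}\label{lem:split}
Every split $S$ maps $K_t$ into $K_{t+1}$.
\end{lemma}

\begin{proof}
Since $S$ is affine, it suffices to show that $Sy\in K_{t+1}$ when $y$ is a
ladder with $\|y\|_2^2\le2t$.

If $|y_u-y_v|\ge2$, the new values $\mu\pm1$ lie between the old ones. Then
$Sy$ is a convex combination of $y$ and the vector obtained from $y$ by
swapping $y_u$ and $y_v$. So $Sy\in K_t$.

If $|y_u-y_v|<2$, the old values lie between the new ones, and $Sy$ is itself a
ladder. Indeed, inserting the values $\mu\pm1$ creates no gap larger than $2$,
as each is within $1$ of an old value. Deleting $y_u$ and $y_v$ then only
merges gaps inside $[\mu-1,\mu+1]$. The sum is unchanged. Finally,
$\|Sy\|_2^2\le2t+2$, because
\[
  (\mu+1)^2+(\mu-1)^2=2\mu^2+2\le y_u^2+y_v^2+2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $d_0=0\in K_0$. By \eqref{eq:seg}, Lemma~\ref{lem:split} and
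induction, $d_t\in K_t$ for all $t$. It remains to show that
\begin{equation}\label{eq:height}
  \|y\|_\infty\le\min\{(12t)^{1/3},\,n-1\}\qquad\text{for all }y\in K_t.
\end{equation}
By convexity of the norm, we may assume that $y$ is a ladder with
$\|y\|_2^2\le2t$. Negating $y$ if necessary, we may assume that
$D=\|y\|_\infty$ is its largest coordinate. In decreasing order, its
coordinates are then at least $D,\ D-2,\ \dots,\ D-2(n-1)$. Their mean is $0$,
so $D\le n-1$. Also
\[
  2t\ \ge\ \sum_{0\le k\le D/2}(D-2k)^2\ \ge\ \int_0^{D/2}(D-2s)^2\,ds
  \ =\ \frac{D^3}{6}. \qedhere
\]
\end{proof}

\section{The refinements}

The proof of Theorem~\ref{thm:main} is complete. This section shows that
Lemma~\ref{lem:split} also gives the stronger forms of the bound in
\cite{BPSS}, and with them the stochastic upper bound.

\subsection{Nonpositive starts and expanding steps}

A Greedy step is \emph{expanding} if $d_t(u)>d_{t-1}(v)$. The following is
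\cite[Lemma~3.1]{BPSS} with smaller constants.

\begin{corollary}
Start Greedy from any $d_0\le0$. If at most $p$ steps are expanding, then
$d_t(i)\le\min\{(12p)^{1/3},\,n-1\}$ for all $t$ and $i$.
\end{corollary}

\begin{proof}
Let $K_q^\downarrow$ be the set of vectors that are coordinatewise at most some
point of $K_q$. It is convex and invariant under permutations, and
$d_0\in K_0^\downarrow$. Suppose $d_{t-1}\in K_q^\downarrow$. A non-expanding
step lands on the segment between $d_{t-1}$ and its copy with coordinates $u,v$
swapped, so it stays in $K_q^\downarrow$. An expanding step lands in
$K_{q+1}^\downarrow$ by \eqref{eq:seg} and Lemma~\ref{lem:split}, since $S$
preserves the coordinatewise order. Now apply \eqref{eq:height}.
\end{proof}

\subsection{Tree-like requests}

The next bound is \cite[Lemma~4.2]{BPSS}. It is proved there in the form
$4p^{1/3}+2\log_2m$, by simulating an auxiliary game with a dummy chip. Because
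the split is affine, we can simply add the contributions of the tree edges and
the other edges.

\begin{corollary}\label{cor:tree}
Suppose that the requests form a connected multigraph with $m$ vertices and
$m-1+p$ edges. For any arrival order and any weights in $[0,1]$, Greedy started
from $0$ satisfies $\|d_t\|_\infty\le(12p)^{1/3}+\log_2m$ for all $t$.
\end{corollary}

\begin{proof}
Call a request \emph{internal} if earlier requests already connect its
endpoints. Let $p_t\le p$ count the internal requests up to time $t$. Let
$c_t(i)$ be the number of vertices in the component of $i$ at time $t$, and
define the box
\[
  B_t=\{b:\ |b_i|\le\log_2c_t(i)\text{ for all }i\}.
\]
By \eqref{eq:height}, it suffices to prove that $d_t\in K_{p_t}+B_t$. This
holds for $t=0$, and these sets are convex and grow with $t$. So by
\eqref{eq:seg} we need only check that $S(z+b)\in K_{p_t}+B_t$ whenever
$z\in K_{p_{t-1}}$ and $b\in B_{t-1}$.

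Write $Sy=Ay+e_u-e_v$, where the linear map $A$ replaces $y_u$ and $y_v$ by
their mean. Then
\[
  S(z+b)=Sz+Ab=Az+Sb.
\]
If request $t$ is internal, then $Sz\in K_{p_t}$ by Lemma~\ref{lem:split}, and
$Ab\in B_t$ because $c_{t-1}(u)=c_{t-1}(v)$. Otherwise it merges two
components, of sizes $\alpha$ and $\beta$. Then $Az\in K_{p_t}$, as it is the
midpoint of $z$ and its swapped copy. Also $Sb\in B_t$, because its two new
coordinates have absolute value at most
\[
  \tfrac12(\log_2\alpha+\log_2\beta)+1
  =\log_2\bigl(2\sqrt{\alpha\beta}\bigr)\le\log_2(\alpha+\beta). \qedhere
\]
\end{proof}

\subsection{Random requests}

For completeness we deduce \cite[Theorem~1.2]{BPSS}. The counting argument
below is theirs, following Kenthapadi and Panigrahy \cite{KP}, and we claim no
novelty for it.

\begin{corollary}
Let $O(n)$ requests be drawn independently and uniformly from the edges of a
$\Delta$-regular graph $G$ on $n$ vertices, with arbitrary, possibly adaptive,
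weights in $[0,1]$. There is an online algorithm that, with probability
$1-O(1/n)$, keeps the discrepancy $O((\log n)^{1/3})$ at all times. If
$\Delta=\Omega(\log^3n)$, the bound improves to
$O((\log n/\log\Delta)^{1/3}+\log\log n)$.
\end{corollary}

\begin{proof}
Assume $n$ is large. Cut the sequence into $O(1)$ batches of at most $n/16$
requests and run a fresh copy of Greedy on each. By the triangle inequality it
suffices to treat one batch. Greedy acts separately on each component of the
multigraph formed by the batch.

Since $G$ has $n\Delta/2$ edges, a given multiset of $r$ edges occurs in the
batch with probability at most $(8\Delta)^{-r}$. Every connected multiset of
$r$ edges is the image of a rooted ordered tree with $r$ edges: take a spanning
tree and attach each remaining edge as a new leaf. There are at most $4^r$ such
trees, and each maps into $G$ in at most $n\Delta^r$ ways. So some component
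has $r$ or more edges with probability at most $n2^{-r}$. Take
$r=\lceil2\log_2n\rceil$. With probability at least $1-1/n$, every component
has at most $r$ edges and at most $r$ vertices, and Theorem~\ref{thm:main}
gives the first bound.

A component with $m\le r$ vertices and at least $m-1+p$ edges contains a
spanning tree and $p$ further edges on the same vertices. The probability that
such a component exists is at most
\[
  \sum_{m=1}^{r} n(4\Delta)^{m-1}\,m^{2p}\,(8\Delta)^{-(m-1+p)}
  \le2n\,(r^2/\Delta)^p.
\]
If $\Delta=\Omega(\log^3n)$, then $r^2/\Delta\le\Delta^{-1/4}$. For
$p=\lceil8\log n/\log\Delta\rceil$ the probability is therefore at most $2/n$,
and Corollary~\ref{cor:tree} gives the second bound.
\end{proof}

\end{document}
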